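\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\dv{\mathop{\rm div}\nolimits}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\G{\mathcal G}
\def\M{\mathcal M}
\def\K{\mathcal K}
\def\T{\mathcal T}
\def\eps{\varepsilon}
\def\px{\langle x\rangle}
\def\py{\langle y\rangle}
\def\pz{\langle z\rangle}
\def\pxi{\langle \xi\rangle}
\def\pd{\langle D\rangle}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\title[The sharp Gevrey threshold for Schr\"odinger-type equations]{The sharp Gevrey threshold for Schr\"odinger-type equations in Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
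\subjclass[2020]{35Q41, 35B65, 42B35, 46F05}
\keywords{Schr\"odinger-type equations, Gelfand-Shilov spaces, short-time Fourier transform}

\begin{document}

\begin{abstract}
We consider Schr\"odinger-type equations whose first order coefficients have imaginary part of size $\px^{-\sigma}$, $0<\sigma<1$. Ascanelli and Cappiello solved the Cauchy problem with exponentially decaying data, without loss of regularity, when the coefficients are Gevrey symbols of index $s_0<1/(1-\sigma)$. We show that the exact threshold is $2/(1-\sigma)$. Below it the problem is well posed globally in time. At the threshold it is well posed locally, but in general not globally. Above it the problem may be ill posed on every time interval. We also reach the critical decay index $s=1/(1-\sigma)$ globally in time, and for subcritical decay we determine exactly which simultaneous losses of regularity and decay hold for the whole class of operators.
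\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
Pu(t,x)=f(t,x),\\
u(0,x)=g(x),
\end{cases}
\qquad (t,x)\in[0,T]\times\R^n,
\end{equation}
for the Schr\"odinger-type operator
\begin{equation}\label{P}
P=\partial_t-i\Delta_x+a(t,x)\cdot\nabla_x+b(t,x)=\partial_t+L(t),
\end{equation}
where $a=(a_1,\dots,a_n)$ and $b$ take complex values.

The imaginary part of $a$ can amplify high frequency waves. If it only decays like $\px^{-\sigma}$, with $\sigma\in(0,1)$ and $\px=(1+|x|^2)^{1/2}$, then \eqref{CP} is in general ill posed in $H^\infty$, see \cite{I}. For bounded coefficients of Gevrey index $s_0$, Kajitani and Baba \cite{KB} proved well posedness, with a loss of regularity, in the Gevrey classes of index $\theta\in[s_0,1/(1-\sigma))$. The upper bound on $\theta$ cannot be increased \cite{Dr}. On the other hand, exponential decay of the data has a regularizing effect \cite{K,KT,Mi}, so it is natural to measure regularity and decay together.

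To this end, for $s,\theta>1$ and $m,\rho\in\R^2$, let $H^m_{\rho,s,\theta}$ be the Hilbert space of the ultradistributions $u$ on $\R^n$ such that
\[
\|u\|_{H^m_{\rho,s,\theta}}=\big\|\px^{m_2}\pd^{m_1}e^{\rho_2\px^{1/s}}e^{\rho_1\pd^{1/\theta}}u\big\|_{L^2}<\infty .
\]
The union and the intersection of these spaces over $\rho_1,\rho_2>0$ are the Gelfand-Shilov spaces $\mathcal S^\theta_s$ and $\Sigma^\theta_s$. For fixed $m,s,\theta$, we say that \eqref{CP} is \emph{well posed from $\rho$ to $\rho'$} if for all $g\in H^m_{\rho,s,\theta}$ and $f\in C([0,T];H^m_{\rho,s,\theta})$ it has a unique solution $u\in C([0,T];H^m_{\rho',s,\theta})$, and
\begin{equation}\label{E}
\|u(t)\|^2_{H^m_{\rho',s,\theta}}\le C\Big(\|g\|^2_{H^m_{\rho,s,\theta}}+\int_0^t\|f(\tau)\|^2_{H^m_{\rho,s,\theta}}\,d\tau\Big),\qquad t\in[0,T].
\end{equation}

Ascanelli and Cappiello \cite{AC} considered coefficients satisfying
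\begin{equation}\label{AC}
\px|\partial_x^\beta\Im a|+|\partial_x^\beta\Re a|+|\partial_x^\beta b|\le C^{|\beta|+1}\beta!^{s_0}\px^{1-\sigma-|\beta|},\qquad\beta\in\N^n.
\end{equation}
Their main theorem states that if $1<s_0<s<1/(1-\sigma)$ and $\theta>s_0$, then \eqref{CP} is well posed from $\rho$ to $(\rho_1,\rho_2-\bar\delta)$ for some $\bar\delta>0$. Thus decay is lost but regularity is not. They treat the case $s=1/(1-\sigma)$ locally in time, and they ask whether there are results intermediate between theirs and that of \cite{KB}, with a loss in both $\rho_1$ and $\rho_2$.

Several results have appeared since. Ascanelli, Cicognani and Reissig \cite{ACR} studied decaying Sobolev data for $s_0=1/(1-\sigma)$. Arias Junior \cite{A} proved, under the assumptions of \cite{KB}, well posedness in $\mathcal S^\theta_s$ for $s_0\le\theta<\min\{s,1/(1-\sigma)\}$, with a loss in both indices. He obtained the limit case locally in time and gave counterexamples for larger $\theta$. Equations of higher order in one space dimension are treated in \cite{AAC,CM}. None of these well posedness results goes beyond $s_0=1/(1-\sigma)$.

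We shall prove that under \eqref{AC} the threshold for $s_0$ is in fact twice as large. The gain comes from the decay of the derivatives of the coefficients, and to make this visible we work in a larger class, depending on a parameter $\gamma\in[0,1]$. We assume that $a,b$ are continuous on $[0,T]\times\R^n$ and smooth in $x$, and that for some $\sigma\in(0,1)$, $s_0>1$ and $C_0\ge1$
\begin{gather}
\label{H1}
|\Im a|\le C_0\px^{-\sigma},\qquad|\Re a|+|\Re b|\le C_0\px^{1-\sigma},\qquad|\Im b|\le C_0\px^{2-\sigma},\\
\label{H2}
|\partial_x^\beta a|+\px^{-1}|\partial_x^\beta b|\le C_0^{|\beta|}\beta!^{s_0}\px^{-\sigma-\gamma(|\beta|-1)},\qquad\beta\ne0.
\end{gather}
Condition \eqref{AC} implies \eqref{H1}, \eqref{H2} with $\gamma=1$. A constant is called \emph{structural} if it depends only on $n,\sigma,\gamma,s_0,C_0$. We set
\[
s_*=\frac{1+\gamma}{1-\sigma},
\]
and we let the indices of the spaces vary in the range
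\begin{equation}\label{range}
\theta>s_0,\qquad s>1,\qquad\frac{s_0}{1+\gamma}\le s\le\frac1{1-\sigma}.
\end{equation}
Our main result is the following.

\begin{Th}\label{main}
Assume \eqref{H1}--\eqref{range} and $s_0<s_*$, and let $T>0$ be arbitrary. There exists $N>0$, depending only on $T$ and on structural constants, such that for all $m\in\R^2$ and $\rho_1\in\R$ the problem \eqref{CP} is well posed from $(\rho_1,\rho_2)$ to $(\rho_1,\rho_2')$ in each of the following cases:
\begin{itemize}
\item[(i)] $s<1/(1-\sigma)$ and $\rho_2'<0<\rho_2$;
\item[(ii)] $s=1/(1-\sigma)$, $\rho_2'\le-N$ and $\rho_2\ge N$.
\end{itemize}
If $s_0=s_*$, the same holds for $T\le T^*$, where $T^*>0$ is structural.
\end{Th}

Neither the bound on $s_0$ nor the restriction on $T$ at the endpoint can be removed, even for bounded coefficients and even if losses in both indices are allowed.

\begin{Th}\label{sharp}
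Let $n\ge1$, $\sigma\in(0,1)$, $\gamma\in[0,1]$, $T>0$ and $s_0\ge s_*$. There is an operator \eqref{P} with smooth coefficients satisfying
\begin{equation}\label{bdd}
|\partial_x^\beta a|\le C^{|\beta|+1}\beta!^{s_0}\px^{-\sigma-|\beta|},\qquad
|\partial_x^\beta b|\le C^{|\beta|+1}\beta!^{s_0}\px^{-\gamma|\beta|},\qquad\beta\in\N^n,
\end{equation}
such that \eqref{CP} is not well posed from $\rho$ to $\rho'$ for any choice of $m,\rho,\rho'\in\R^2$, $s>1$ and $\theta>s_0$. If $s_0>s_*$, this is so on every interval $[0,T']$, $0<T'\le T$.
\end{Th}

The third result concerns the question on intermediate losses raised in \cite{AC}.

\begin{Th}\label{trade}
Assume \eqref{range} and $s_0<s_*$. For $m,\rho,\rho'\in\R^2$ put $\ell=\rho_1-\rho_1'$ and $d=\max\{\rho_2',-\rho_2\}$.

{\rm(a)} Let $s<1/(1-\sigma)$. The problem \eqref{CP} is well posed from $\rho$ to $\rho'$ for every operator satisfying \eqref{H1}, \eqref{H2} with some $C_0$ if and only if $\rho_2'<\rho_2$ and one of the following holds:
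\begin{enumerate}
\item $d<0$ and $\ell\ge0$;
\item $d=0$, $\theta<1/(1-\sigma)$ and $\ell>0$;
\item $d>0$, $\theta<s$ and $\ell>0$;
\item $d>0$, $\theta=s$ and $\ell>(2T)^{1/s}d$.
\end{enumerate}
The same equivalence holds for the smaller class \eqref{AC}.

{\rm(b)} Let $s=1/(1-\sigma)$, assume \eqref{H1}, \eqref{H2}, and let $N$ be as in Theorem \ref{main}. Suppose that $\rho_2'+N\le r\le\rho_2-N$ for some $r\in\R$. Then \eqref{CP} is well posed from $\rho$ to $\rho'$ if $\theta<s$ and $\ell>0$, or if $\theta=s$ and $\ell\ge(2T)^{1/s}|r|$.
\end{Th}

\begin{Rem}
For the class \eqref{AC}, Theorem \ref{main} replaces $s_0<1/(1-\sigma)$ by $s_0<2/(1-\sigma)$, and $s_0<s<1/(1-\sigma)$ by $s_0/2\le s\le1/(1-\sigma)$, $s>1$. For $s<1/(1-\sigma)$, the losses valid for the whole class are exactly the numbers $\bar\delta>\rho_2$. In the arXiv version of \cite{AC} the main theorem is stated for every $\rho_2\in\R$. Example \ref{gauge} shows that the restriction $\rho_2>0$ is necessary. This restriction, and the loss $\bar\delta>\rho_2$, also appear in the existence theorem of \cite{AAC} for third order equations.
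\end{Rem}

\begin{Rem}
Taking $\rho_1'=\rho_1/2$ and $\rho_2'>0$ small in Theorem \ref{trade}(a), we obtain well posedness in $\mathcal S^\theta_s$ on all of $[0,T]$ for $s_0<\theta\le s<1/(1-\sigma)$. Taking $\rho$ large in terms of $\rho'$ in (a) and (b), we obtain the same in $\Sigma^\theta_s$ for $s_0<\theta\le s\le1/(1-\sigma)$. This includes the Fourier invariant case $\theta=s$, for which \cite{A} states a result local in time.
\end{Rem}

The value of $s_*$ has a simple heuristic explanation. A wave of frequency $R$ travels a distance of order $R$ and may be amplified by $\exp(cR^{1-\sigma})$. This costs only decay, unless the wave comes back. At distance $R$ the coefficients can reflect it, with a reflection coefficient of size at most $\exp(-cR^{(1+\gamma)/s_0})$. The two effects balance when $s_0=s_*$.

As in \cite{Do,KB,AC}, we conjugate the equation by the exponential of a function which is monotone along the free flow. Our function is a variant of those used in \cite{Do,K}. We apply it as a multiplier after a short-time Fourier transform, so no calculus of infinite order is needed. The reduction of Schr\"odinger equations to transport equations by this transform is taken from \cite{KKI,KM}, see also \cite{CNR}, and exponential weights on the phase space are used for smoothing effects in \cite{MNS,Mi}. The new point is to compare the oscillation of the weight in $\xi$ with the \emph{joint} decay of the kernel of the remainder in position and in frequency transfer.

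Section \ref{sec2} describes the function spaces and the action of $P$ on the phase space; two technical proofs are deferred to the Appendix. Section \ref{sec3} constructs the change of variable. Section \ref{sec4} proves Theorem \ref{main} and the sufficiency part of Theorem \ref{trade}. Section \ref{sec5} contains the examples which give the necessity part and Theorem \ref{sharp}.

\section{Function spaces and operators on the phase space}\label{sec2}

From now on $\kappa=1-\sigma$, $z=(x,\xi)$, $z'=(x',\xi')$, and $\|\cdot\|$ is the $L^2$-norm on $\R^n$ or $\R^{2n}$.

\subsection{Function spaces}
Let $\G$ be the space of compactly supported functions on $\R^n$ which belong to every Gevrey class of index greater than $1$. It contains cut-off functions, see \cite[Theorems 1.3.5 and 1.4.2]{H}. We write $\G[t]$ for the polynomials in $t$ with coefficients in $\G$. Fix an even function $\varphi\in\G$, $\varphi\ge0$, supported in the unit ball, with $\|\varphi\|=1$. For $0<\eps\le1$ put $\varphi_\eps=\eps^{-n/2}\varphi(\cdot/\eps)$ and
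\[
V_\eps u(x,\xi)=(2\pi)^{-n/2}\int e^{-iy\cdot\xi}\varphi_\eps(y-x)u(y)\,dy,\qquad V=V_1.
\]
A \emph{weight of order} $p\in(0,1)$ is a continuous function $w:\R^{2n}\to\R$ such that
\begin{equation}\label{weight}
|w(z)-w(z')|\le C_w(1+|z-z'|^p).
\end{equation}
Given $1<\mu<1/p$, the modulation space $\M_w$ consists of all $u\in(\mathcal S^\mu_\mu)'$ with
\[
\|u\|_w:=\|e^wVu\|<\infty .
\]
We use the following standard facts, see \cite[Chapter 11]{G} and \cite{CPRT,To}.
\begin{itemize}
\item $\M_w$ is a separable Hilbert space independent of $\mu$, and $\M_0=L^2$. Replacing $\varphi$ by any nonzero element of $\mathcal S^\mu_\mu$ gives an equivalent norm, with constants depending on $w$ only through $p$ and $C_w$.
\item $V_\eps^*$ is bounded from $e^{-w}L^2$ to $\M_w$, and $V_\eps^*V_\eps=I$.
\item If $w$ is even in $\xi$, the bilinear pairing $\langle u,v\rangle=\int uv\,dx$ identifies $\M_w$ with the dual of $\M_{-w}$, and $|\langle u,v\rangle|\le\|u\|_w\|v\|_{-w}$.
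\end{itemize}
The functions $V^*(1_{\{|z|\le j\}}Vu)$ belong to $\G$ and converge to $u$ in $\M_w$. Hence $\G$ is dense in $\M_w$, and $\G[t]$ is dense in $C([0,T];\M_w)$ and in $C^1([0,T];\M_w)$. Translations and modulations of $u$ act on $|Vu|$ by translation. So \eqref{weight} gives, for fixed $0\ne F\in\mathcal S^\mu_\mu$,
\begin{equation}\label{packet}
C^{-1}e^{w(x,\xi)}\le\|e^{i\xi\cdot(\cdot)}F(\cdot-x)\|_w\le Ce^{w(x,\xi)}.
\end{equation}

The space $H^m_{\rho,s,\theta}$ is understood as a subspace of $(\mathcal S^\mu_\mu)'$ with $1<\mu<\min\{s,\theta\}$. The next statement is a particular case of the known lifting property of modulation spaces. A short proof is included in the Appendix.

\begin{Prop}\label{ident}
Let $v(x)=c_1\log\px+c_2\px^q$, with $c_1,c_2\in\R$ and $0<q<1$. For every weight $w$, the maps $e^{v(x)}:\M_{w+v(x)}\to\M_w$ and $e^{v(D)}:\M_{w+v(\xi)}\to\M_w$ are isomorphisms. In particular $H^m_{\rho,s,\theta}=\M_{w_{m,\rho}}$ with equivalent norms, where
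\[
w_{m,\rho}(x,\xi)=m_1\log\pxi+m_2\log\px+\rho_1\pxi^{1/\theta}+\rho_2\px^{1/s}.
\]
\end{Prop}

\subsection{Operators on the phase space}
We call a weight \emph{admissible} if it is the sum of a weight of order less than $1/s_0$ and a weight independent of $\xi$. For instance, $w_{m,\rho}$ is admissible if $\theta>s_0$. Put $r_0=\frac12(1+\max\{\kappa,1/s_0\})$ and
\[
\omega(z)=\px^{-\sigma}|\xi|+\px^\kappa+\eps^{-2},\qquad
E(x,\eta)=\min\big\{(\px^\gamma|\eta|)^{1/s_0},\,|\eps\eta|^{r_0}\big\}.
\]
Since $r_0>1/s_0$, we have
\begin{equation}\label{Elow}
E(x,\eta)\ge|\eps\eta|^{1/s_0}-1.
\end{equation}
The following proposition is also proved in the Appendix.

\begin{Prop}\label{phase}
Assume \eqref{H1}, \eqref{H2}. There are structural constants $C_*\ge1$ and $c_*\in(0,1]$ such that for all $\eps\in(0,1]$, $u\in\G$ and $U=V_\eps u$,
\begin{equation}\label{transport}
V_\eps L(t)u=(2\xi+\Re a)\cdot\nabla_xU+i\big(|\xi|^2+\Re a\cdot\xi+\Im b\big)U+\K(t)U.
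\end{equation}
Here $a,b$ are evaluated at $(t,x)$, and $\K(t)$ is an integral operator whose kernel vanishes for $|x-x'|>2\eps$ and satisfies
\begin{equation}\label{kernel}
|K(t,z,z')|\le C_*\,\omega(z)^{1/2}\omega(z')^{1/2}e^{-4c_*E(x,\xi-\xi')}.
\end{equation}
If $w$ is admissible, $L(t)$ extends to a strongly continuous family of bounded operators from $\M_w$ to $\M_{w-2\log\pz}$. Moreover $\|e^w\nabla_xU\|\le C_{\eps,w}\|u\|_w$, and \eqref{transport} holds for all $u\in\M_w$.
\end{Prop}

It is essential that $C_*$ and $c_*$ do not depend on $\eps$. By a solution of \eqref{CP} in $C([0,T];\M_w)$, with $w$ admissible, we mean a function satisfying $u(t)=g+\int_0^t(f-Lu)\,d\tau$ in some $\M_{w'}$.

\section{Change of variable}\label{sec3}

We shall estimate $e^\Phi V_\eps u$, where $\Phi$ decreases along the vector field
\[
\T=\partial_t+2\xi\cdot\nabla_x
\]
fast enough to dominate $\K$. For this the oscillation of $\Phi$ in $\xi$ must be absorbed by the exponential in \eqref{kernel}. We measure this oscillation by
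\[
D(x,\eta)=\big(\min\{\px,T|\eta|\}\big)^\kappa .
\]

\begin{Lemma}\label{escape}
For every $h\ge1$ there is a smooth real function $\Lambda$ on $[0,T]\times\R^{2n}$ such that
\begin{gather}
\label{L1}
|\Lambda|\le\frac9\kappa\px^\kappa,\qquad|\nabla_x\Lambda|\le\frac9\kappa\px^{-\sigma},\qquad|\nabla_\xi\Lambda|\le\frac{64T}\kappa h^{-\sigma},\\
\label{L2}
|\Lambda(t,x,\xi)-\Lambda(t,x,\xi')|\le128\kappa^{-2}D(x,\xi-\xi'),\\
\label{L3}
\T\Lambda\ge2\px^{-\sigma}|\xi|+\frac{\px^\kappa-h}{2T}.
\end{gather}
\end{Lemma}

\begin{proof}
Put $\zeta=8T\xi$, $H=(h^2+|\zeta|^2)^{1/2}$, $Z=(\px^2+H^2)^{1/2}$ and
\[
\lambda=\frac{x\cdot\zeta}{\px^\sigma H^\sigma Z^\kappa},\qquad\Lambda=\frac8\kappa\lambda+\frac tT\px^\kappa.
\]
Clearly $|\lambda|\le\px^\kappa$. We have
\[
\nabla_x\lambda=\frac{\zeta-\alpha(x\cdot\zeta)x}{\px^\sigma H^\sigma Z^\kappa},\qquad
\alpha=\frac\sigma{\px^2}+\frac\kappa{Z^2},\qquad0\le\alpha|x|^2\le1-\kappa\frac{H^2}{Z^2}.
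\]
The numerator has length at most $|\zeta|$, so $|\nabla_x\lambda|\le\px^{-\sigma}$. The same computation in $\zeta$ gives $|\nabla_\zeta\lambda|\le H^{-\sigma}$. This proves \eqref{L1}.

The integral of $|\zeta|^{-\sigma}$ over a segment of length $l$ is at most $\int_{-l/2}^{l/2}|\tau|^{-\sigma}d\tau\le2l^\kappa/\kappa$. Hence the values of $\lambda$ at $(x,\xi)$ and $(x,\xi')$ differ by at most $\min\{2\px^\kappa,16\kappa^{-1}(T|\xi-\xi'|)^\kappa\}$, and \eqref{L2} follows.

Finally,
\[
\zeta\cdot\nabla_x\lambda\ge\kappa\,\px^{-\sigma}|\zeta|\,\frac{|\zeta|}H\Big(\frac HZ\Big)^{2+\kappa}\ge0.
\]
If $|\zeta|\ge\max\{h,\px\}$, both $|\zeta|/H$ and $H/Z$ are at least $2^{-1/2}$. Otherwise $\px^{-\sigma}|\zeta|\le\px^\kappa+h$. In both cases
\[
\frac4\kappa\,\zeta\cdot\nabla_x\lambda\ge\px^{-\sigma}|\zeta|-\px^\kappa-h.
\]
Dividing by $2T$ we get $\T(8\lambda/\kappa)\ge4\px^{-\sigma}|\xi|-(\px^\kappa+h)/(2T)$. Adding the inequality $\T(t\px^\kappa/T)\ge\px^\kappa/T-2\px^{-\sigma}|\xi|$ gives \eqref{L3}.
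\end{proof}

We now choose the parameters, in the following order. Let
\[
k_\eps(z)=1_{\{|x|\le2\eps\}}\exp(-c_*|\eps\xi|^{1/s_0}).
\]
Its $L^1$-norm is independent of $\eps$, so $C_1=e^7C_*\|k_\eps\|_{L^1}$ is structural. We fix
\begin{equation}\label{const}
M=(1+2T)(C_1+3C_0+1),\qquad N_0=9M/\kappa,\qquad\eps=1/N_0.
\end{equation}
Next let $B\ge0$; this number will describe the a priori growth of the solution. Put $B_1=B+N_0$ and $B_2=128M\kappa^{-2}+6B_1$, and assume that
\begin{equation}\label{small}
s_0<s_*,\qquad\text{or}\qquad s_0=s_*\ \text{ and }\ B_2T^{1/s_0}\le c_*.
\end{equation}
For fixed $B$ the last inequality holds for all small $T$, because $B_2$ stays bounded as $T\to0$.

Let $\psi$ be a weight of order $p<1/s_0$, and write $\psi_t(x,\xi)=\psi(x-2t\xi,\xi)$. We claim that there is $\eta_0\ge1$ such that
\begin{equation}\label{absorb}
B_2D(x,\eta)\le c_*E(x,\eta),\qquad C_\psi(1+2T)(1+|\eta|^p)\le c_*E(x,\eta)
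\end{equation}
for all $x\in\R^n$ and $|\eta|\ge\eta_0$. The second inequality follows from \eqref{Elow}. For the first one we use $D\le(T|\eta|)^\kappa=o(|\eps\eta|^{r_0})$, together with \eqref{small} and
\[
D(x,\eta)\le\Big(\px^{\frac\gamma{1+\gamma}}(T|\eta|)^{\frac1{1+\gamma}}\Big)^\kappa=\big(T\px^\gamma|\eta|\big)^{1/s_*}.
\]
This is the only point where the threshold $s_*$ enters.

Let $\psi^h$ be the convolution of $\psi$ with a standard nonnegative mollifier supported in $\{|z|\le h\}$. It satisfies \eqref{weight} with the same constants as $\psi$. Moreover $|\psi^h-\psi|\le2C_\psi h^p$ and $|\nabla\psi^h|\le CC_\psi h^{p-1}$. Put
\[
\Psi(t,x,\xi)=\psi^h(x-2t\xi,\xi),\qquad\Phi=\Psi-M\Lambda,
\]
and fix $h\ge1$ so large that $|\nabla_z\Psi|+M|\nabla_\xi\Lambda|\le1/\eta_0$. Then $\T\Psi=0$ and
\begin{equation}\label{Phisize}
|\Phi-\psi_t|\le N_0\px^\kappa+2C_\psi h^p,\qquad|\nabla_x\Phi|\le1+N_0\px^{-\sigma}.
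\end{equation}
Furthermore
\begin{equation}\label{Phiosc}
|\Phi(t,z)-\Phi(t,z')|\le4+2c_*E(x,\xi-\xi')\qquad\text{if }|x-x'|\le2\eps.
\end{equation}
Indeed, passing from $(x,\xi')$ to $(x',\xi')$ changes $\Phi$ by at most $2\eps(1+N_0)\le3$. Passing from $(x,\xi)$ to $(x,\xi')$ changes it by at most $1$ if $|\xi-\xi'|\le\eta_0$, and by at most $2c_*E$ otherwise, by \eqref{L2} and \eqref{absorb}.

Since our solutions may grow exponentially, we also need a regularization of $\Phi$. For $j\ge1$ set
\[
\Theta_j=2B_1\Big[\big(j^2+|x-2t\xi|^2+|2T\xi|^2\big)^{\kappa/2}-j^\kappa\Big],\qquad\Phi_j=\Phi-\Theta_j.
\]
Then $\T\Theta_j=0$, $\Theta_j\ge0$, and $\Theta_j\to0$ pointwise as $j\to\infty$. Also $|\nabla_z\Theta_j|\le1/\eta_j$, where $\eta_j=cj^\sigma$ and $c>0$ depends on $B_1$ and $T$. We consider only those $j$ for which $\eta_j\ge\eta_0$. Since $|x|^2\le2|x-2t\xi|^2+2|2T\xi|^2$, and $y\mapsto(j^2+|y|^2)^{\kappa/2}$ is $\kappa$-H\"older with constant $1$, we have
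\begin{equation}\label{Theta}
\Theta_j\ge B_1\px^\kappa-2B_1j^\kappa,\qquad
|\Theta_j(t,x,\xi)-\Theta_j(t,x,\xi')|\le6B_1(T|\xi-\xi'|)^\kappa.
\end{equation}

\begin{Lemma}\label{conj}
There is a sequence $\delta_j\to0$ such that
\[
\|\omega^{-1/2}e^{\Phi_j}\K(t)U\|\le C_1\|\omega^{1/2}e^{\Phi_j}U\|+\delta_j\|\omega^{1/2}e^{\Phi-B_1\px^\kappa}U\|
\]
for all $t\in[0,T]$ and all $U$ for which the right-hand side is finite.
\end{Lemma}

\begin{proof}
Let $|x-x'|\le2\eps$, $\eta=\xi-\xi'$ and $E=E(x,\eta)$. Note that $2\eps\le1$. We split the kernel into two parts.

Suppose first that $|\eta|\le\eta_j$ or $T|\eta|\le\px$. If $|\eta|\le\eta_j$, then $|\Theta_j(t,z)-\Theta_j(t,z')|\le2$. If $|\eta|>\eta_j$ and $T|\eta|\le\px$, the same difference is at most $1+6B_1D(x,\eta)\le1+c_*E$, by \eqref{Theta} and \eqref{absorb}. With \eqref{Phiosc} we get
\[
e^{\Phi_j(t,z)}\le e^{6+3c_*E}e^{\Phi_j(t,z')}.
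\]
By \eqref{kernel} and \eqref{Elow}, this part contributes to $\omega^{-1/2}e^{\Phi_j}|\K U|$ at most the convolution of $e^7C_*k_\eps$ with $\omega^{1/2}e^{\Phi_j}|U|$.

Suppose now that $|\eta|>\eta_j$ and $T|\eta|>\px$. Then $B_1\langle x'\rangle^\kappa\le2B_1D(x,\eta)\le c_*E$, and so
\[
e^{\Phi_j(t,z)}\le e^{\Phi(t,z)}\le e^{4+3c_*E}e^{\Phi(t,z')-B_1\langle x'\rangle^\kappa}.
\]
This part contributes at most the convolution of $e^7C_*k_\eps1_{\{|\xi|>\eta_j\}}$ with $\omega^{1/2}e^{\Phi-B_1\px^\kappa}|U|$. Young's inequality gives the assertion, with $\delta_j=e^7C_*\int_{|\xi|>\eta_j}k_\eps\,dz$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec4}

We start with an energy estimate. It says that a weight of order less than $1/s_0$ is transported as for the free equation, up to a factor $e^{N_0\px^\kappa}$ on each side, where $N_0$ does not depend on the weight.

\begin{Prop}\label{energy}
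Assume \eqref{H1}, \eqref{H2}, and let $B\ge0$ satisfy \eqref{small}. Let $\psi$ be a weight of order $p<1/s_0$. Let $u\in C^1([0,T];\M_w)$, where $w$ is admissible and, for some $C'$,
\begin{equation}\label{apriori}
w\ge\psi_t-B\px^\kappa+2\log\pz-C',\qquad t\in[0,T].
\end{equation}
Then for $t\in[0,T]$
\begin{equation}\label{en}
\|u(t)\|^2_{\psi_t-N_0\px^\kappa}\le C\Big(\|u(0)\|^2_{\psi+N_0\px^\kappa}+\int_0^t\|Pu(\tau)\|^2_{\psi_\tau+N_0\px^\kappa}\,d\tau\Big),
\end{equation}
where $C$ depends only on $T,B,p,C_\psi$ and structural constants.
\end{Prop}

\begin{proof}
We may assume that the right-hand side is finite. Put $U=V_\eps u$ and $W=e^{\Phi_j}U$. By \eqref{Phisize} and \eqref{apriori}, the function $\Phi-B_1\px^\kappa-w+2\log\pz$ is bounded above. Hence
\[
Y:=\sup_{0\le t\le T}\|\omega^{1/2}e^{\Phi-B_1\px^\kappa}U\|<\infty,
\]
and $e^{\Phi_j}\le C_j\pz^{-2}e^w$ by \eqref{Theta}. Moreover $\nabla_x\Phi_j$ is bounded and $\partial_t\Phi_j=O(\pz)$. Therefore $W\in C^1([0,T];L^2)$, and $\pz^2W$ and $\pz^2\nabla_xW$ belong to $L^2$. This justifies an integration by parts in $x$, and \eqref{transport} gives
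\begin{align*}
\frac12\frac d{dt}\|W\|^2={}&\int\Big(\T\Phi_j+\Re a\cdot\nabla_x\Phi_j+\frac12\dv\Re a\Big)|W|^2\,dz\\
&-\Re\,(e^{\Phi_j}\K U,W)_{L^2}+\Re\,(e^{\Phi_j}V_\eps Pu,W)_{L^2}.
\end{align*}
The purely imaginary multiplier in \eqref{transport} does not contribute.

In what follows $C$ is independent of $j$ and $u$. By \eqref{L3} and \eqref{const},
\[
\T\Phi_j=-M\T\Lambda\le-(C_1+3C_0+1)\,\omega+C.
\]
The function $\dv\Re a$ is bounded, and
\[
|\Re a\cdot\nabla_x\Phi_j|\le C_0\px^\kappa(2+N_0\px^{-\sigma})\le3C_0\,\omega+C.
\]
By Lemma \ref{conj},
\[
|(e^{\Phi_j}\K U,W)_{L^2}|\le(C_1+1)\|\omega^{1/2}W\|^2+\delta_j^2Y^2.
\]
The terms containing $\omega$ cancel. Since $\Phi_j\le\Phi$, we are left with
\[
\frac d{dt}\|W\|^2\le C\|W\|^2+\|e^\Phi V_\eps Pu\|^2+2\delta_j^2Y^2.
\]
We apply Gronwall's lemma and let $j\to\infty$. By Fatou's lemma,
\[
\|e^{\Phi(t)}U(t)\|^2\le e^{CT}\Big(\|e^{\Phi(0)}U(0)\|^2+\int_0^t\|e^{\Phi(\tau)}V_\eps Pu(\tau)\|^2\,d\tau\Big).
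\]
Now \eqref{en} follows from \eqref{Phisize} and from the equivalence of the norms defined by $\varphi_\eps$ and $\varphi$.
\end{proof}

\begin{Lemma}\label{unique}
Assume \eqref{H1}--\eqref{range}. For all $m,\rho\in\R^2$, the problem \eqref{CP} has at most one solution in $C([0,T];H^m_{\rho,s,\theta})$.
\end{Lemma}

\begin{proof}
Conditions \eqref{H1}, \eqref{H2} remain true if $\sigma$ is replaced by $1-1/s\in(0,\sigma]$. So we may assume that $\kappa=1/s$, and then $s_0\le s_*$ by \eqref{range}. A solution $u$ with zero data belongs to $C^1([0,T];\M_w)$ with $w=w_{m,\rho}-2\log\pz$. This weight satisfies \eqref{apriori} with $\psi=-(|\rho_1|+1)\pxi^{1/\theta}$ and $B=|\rho_2|+1$. Choose $T_1\in(0,T]$ such that \eqref{small} holds on intervals of length at most $T_1$. By \eqref{en}, $u=0$ on $[0,T_1]$. Finitely many such steps cover $[0,T]$.
\end{proof}

We turn to existence. The transpose of $P$ is
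\[
{}^tP=-\partial_t-i\Delta_x-a\cdot\nabla_x+b-\dv a.
\]
After the change $t\mapsto T-t$ it has the form \eqref{P}, and it satisfies \eqref{H1}, \eqref{H2} with a larger structural constant. We enlarge $C_0$ so that it serves for both operators. If $s_0=s_*$, we choose $T^*$ so that \eqref{small} holds with $B=N_0$ for all $T\le T^*$. In the rest of this section we assume \eqref{H1}, \eqref{H2}, and that either $s_0<s_*$, or $s_0=s_*$ and $T\le T^*$.

\begin{Lemma}\label{exist}
Let $g\in\G$, $f\in\G[t]$ and $0<p<1/s_0$. Then \eqref{CP} has a solution in $C^1([0,T];\M_{\frac12\pz^p-N_0\px^\kappa})$.
\end{Lemma}

\begin{proof}
Put $w=\pz^p-N_0\px^\kappa$ and $\psi=-(1+2T)\pz^p$. Then $-(1+2T)^2\pz^p\le\psi_t\le-\pz^p$. Apply Proposition \ref{energy}, with $B=0$, to ${}^tP$ with time reversed. For $v\in\G[t]$ with $v(T)=0$ it gives
\[
\sup_{0\le t\le T}\|v(t)\|^2_{-(1+2T)^2\pz^p-N_0\px^\kappa}\le C\int_0^T\|{}^tPv\|^2_{-w}\,dt.
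\]
Thus ${}^tPv\mapsto\langle g,v(0)\rangle+\int_0^T\langle f,v\rangle\,dt$ is a well defined bounded functional on a subspace of $L^2(0,T;\M_{-w})$. Consequently there is $u\in L^2(0,T;\M_w)$ such that, for all such $v$,
\[
\int_0^T\langle u,{}^tPv\rangle\,dt=\langle g,v(0)\rangle+\int_0^T\langle f,v\rangle\,dt.
\]
Let $\tilde u(t)=g+\int_0^t(f-Lu)\,d\tau$, which belongs to $C([0,T];\M_{w-2\log\pz})$. Take $v=\pi(t)v_0$, where $v_0\in\G$ and $\pi$ is a polynomial vanishing at $T$. We obtain $\int_0^T\pi'\langle u-\tilde u,v_0\rangle\,dt=0$. Since $\pi'$ is an arbitrary polynomial and $\G$ is dense, $u=\tilde u$ for almost every $t$. Hence $\tilde u$ solves \eqref{CP}. By the equation it belongs to $C^1([0,T];\M_{w-4\log\pz})$, which is contained in the space of the statement.
\end{proof}

\begin{Prop}\label{criterion}
Assume \eqref{range}, and put $N=N_0+1$ and $\ell=\rho_1-\rho_1'$. Suppose that there are $r\in\R$, $q\in(0,1/\theta]$ and $C>0$ such that for all $x,\xi\in\R^n$
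\begin{gather}
\label{c1}
\rho_2'\px^{1/s}+N\px^\kappa-C\le r\px^q\le\rho_2\px^{1/s}-N\px^\kappa+C,\\
\label{c2}
|r|(2T|\xi|)^q\le\ell\pxi^{1/\theta}+C.
\end{gather}
Then \eqref{CP} is well posed from $\rho$ to $\rho'$ for every $m\in\R^2$.
\end{Prop}

\begin{proof}
For $t_0\in[0,T]$ let
\[
\psi(x,\xi)=m_1\log\pxi+\rho_1'\pxi^{1/\theta}+r\langle x+2t_0\xi\rangle^q.
\]
This is a weight of order $1/\theta$, with $C_\psi$ independent of $t_0$. We have
\[
\big|\langle x+2(t_0-t)\xi\rangle^q-\px^q\big|\le(2T|\xi|)^q,\qquad|m_2|\log\px\le\px^\kappa+C.
\]
So \eqref{c1} and \eqref{c2} give, uniformly in $t,t_0\in[0,T]$,
\begin{equation}\label{compare}
w_{m,\rho'}\le\psi_{t_0}-N_0\px^\kappa+C,\qquad\psi_t+N_0\px^\kappa\le w_{m,\rho}+C.
\end{equation}
Fix $p\in(1/\theta,1/s_0)$. For $g\in\G$ and $f\in\G[t]$, let $u$ be the solution given by Lemma \ref{exist}. The weight $\frac12\pz^p-N_0\px^\kappa$ satisfies \eqref{apriori} with $B=N_0$. In particular $u\in C([0,T];H^m_{\rho',s,\theta})$, by \eqref{compare}. The estimate \eqref{en} at $t=t_0$, together with \eqref{compare} and Proposition \ref{ident}, gives \eqref{E} at $t=t_0$, with a constant independent of $t_0$.

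General data can be approximated by data in $\G$ and $\G[t]$. The same argument, applied to differences, shows that the corresponding solutions form a Cauchy sequence in $C([0,T];H^m_{\rho',s,\theta})$. The limit satisfies \eqref{E}, and it solves \eqref{CP} by Proposition \ref{phase}. It is unique by Lemma \ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{criterion} with $r=\ell=0$. Condition \eqref{c2} is trivial. Condition \eqref{c1} holds in case (i) because $1/s>\kappa$, and in case (ii) by the assumption on $\rho_2$ and $\rho_2'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trade}, sufficiency]
We choose $r$ and $q$ so that \eqref{c1} and \eqref{c2} hold. In case (1) take $r=0$. In case (2) take $\kappa<q<\min\{1/s,1/\theta\}$, with $r=1$ if $\rho_2'=0$ and $r=-1$ if $\rho_2=0$. In cases (3) and (4) the number $d$ is the distance from $0$ to $[\rho_2',\rho_2]$, and we take $q=1/s$ and $r\in(\rho_2',\rho_2)$ with $|r|$ sufficiently close to $d$. In part (b) take $q=1/s$ and the given $r$.
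\end{proof}

\section{Examples and concluding remarks}\label{sec5}

Both constructions in this section use the identity
\begin{equation}\label{gaugeid}
e^{-\Gamma}(\partial_t-i\Delta_x)e^\Gamma=\partial_t-i\Delta_x-2i\nabla_x\Gamma\cdot\nabla_x+\partial_t\Gamma-i\big(\Delta_x\Gamma+|\nabla_x\Gamma|^2\big),
\end{equation}
valid for smooth real functions $\Gamma(t,x)$.

\subsection{Optimality of the losses}
The following operators are of the same kind as those in \cite[Section 5]{AC}. We test them on travelling wave packets.

\begin{Ex}\label{gauge}
For $A\ge0$ let $P_A$ be the operator \eqref{gaugeid} with $\Gamma=A(1-2t/T)\px^\kappa$. It satisfies \eqref{AC} for every $s_0>1$. Let $F$ be a Gaussian. For every $(x,\xi)\in\R^{2n}$ the function
\[
u(t,y)=e^{-\Gamma(t,y)}e^{i\xi\cdot y-it|\xi|^2}(e^{it\Delta}F)(y-x-2t\xi)
\]
solves $P_Au=0$. It is holomorphic in $y$, with Gaussian decay, for $|\Im y|\le1/2$, and it belongs to $C^1([0,T];\M_w)$ for every weight $w$. By Proposition \ref{ident} and \eqref{packet}, for $t=0$ and $t=T$,
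\[
\log\|u(t)\|_{H^m_{\rho,s,\theta}}=w_{m,\rho}(x+2t\xi,\xi)-\Gamma(t,x+2t\xi)+O(1),
\]
uniformly in $(x,\xi)$.

Suppose that the problem for $P_A$ is well posed from $\rho$ to $\rho'$. Then \eqref{E} at $t=0$ gives $\ell\ge0$. At $t=T$ it gives, with $y=x+2T\xi$,
\begin{equation}\label{nec}
\rho_2'\py^{1/s}-\rho_2\px^{1/s}+A(\px^\kappa+\py^\kappa)+m_2\log\frac\py\px\le\ell\pxi^{1/\theta}+C.
\end{equation}
If $A>0$, the choice $\xi=0$ shows that $\rho_2'<\rho_2$. Choosing $|\xi|=R$ and either $x=0$ or $y=0$, we get
\begin{equation}\label{nec2}
d\,(2TR)^{1/s}+A(2TR)^\kappa\le\ell R^{1/\theta}+O(\log R),\qquad R\to\infty.
\end{equation}
In particular, if $\ell=0$ and $A>0$, then $\rho_2'<0<\rho_2$. If also $s=1/(1-\sigma)$, then $\rho_2\ge A$ and $\rho_2'\le-A$. So the sign conditions in Theorem \ref{main}(i) are necessary, and a constant $N$ depending on the operator is needed in (ii).
\end{Ex}

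\begin{proof}[Proof of Theorem \ref{trade}, necessity]
We use only the operators $P_A$. We have seen that $\ell\ge0$ and $\rho_2'<\rho_2$, which settles the case $d<0$. If $d=0$, then \eqref{nec2} can hold for every $A$ only if $\ell>0$ and $1/\theta>\kappa$. If $d>0$, then \eqref{nec2} with $A=1$ forces either $\theta<s$ and $\ell>0$, or $\theta=s$ and $\ell>(2T)^{1/s}d$.
\end{proof}

\subsection{Optimality of the Gevrey index}
We construct a wave which leaves the origin, is amplified and reflected at distance $R$, and returns.

Let $e_1=(1,0,\dots,0)$. Fix $\chi\in\G$ with $0\le\chi\le1$, equal to $1$ for $|x-e_1|\le1/2$ and to $0$ for $|x-e_1|\ge3/4$. Fix $\vartheta\in C_c^\infty((1/3,2/3))$ with $\vartheta\ge0$, $\vartheta(1-t)=\vartheta(t)$, $\vartheta(1/2)>0$ and $\int\vartheta=1$. Put $\chi_R=\chi(\cdot/R)$ and $\vartheta_\tau=\vartheta(\cdot/\tau)$. Finally let $G(x)=\varphi(\delta x)$, with $\delta>0$ so small that
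\[
J(\tau):=\int_{\R^{n-1}}e^{-i\tau|\xi'|^2}\widehat G(0,\xi')^2\,d\xi'\ne0,\qquad0\le\tau\le T.
\]
This is possible because $\widehat\varphi$ is real and $\delta^{n+1}J(\tau)\to\int\widehat\varphi(0,\xi')^2\,d\xi'>0$ as $\delta\to0$, uniformly in $\tau$. For $n=1$ we read $J=\widehat G(0)^2$.

\begin{Lemma}\label{echo}
Fix $\tau\in(0,T]$, $A>0$ and $Q\in\G$. For $R\ge1$ put $\nu=R/\tau$ and $g_R=e^{i\nu x_1}G$. For $\alpha\in\mathbb C$ let $v_\alpha\in C([0,\tau];L^2)$ be the solution of
\begin{equation}\label{model}
\partial_tv=i\Delta v+\vartheta_\tau(t)\big(Q+AR^\kappa\chi_R+\alpha e^{-2i\nu x_1}\chi_R\big)v,\qquad v(0)=g_R.
\end{equation}
There is $c>0$ such that, for all large $R$ and all $\varrho>0$,
\[
\max_{|\alpha|=\varrho}|\langle v_\alpha(\tau),g_R\rangle|\ge c\,\varrho\,R^{-1}e^{A\tau R^\kappa}.
\]
\end{Lemma}

\begin{proof}
The potential in \eqref{model} is bounded, so the Dyson series shows that $F(\alpha)=\langle v_\alpha(\tau),g_R\rangle$ is entire. By Cauchy's inequality it suffices to prove that $|F'(0)|\ge cR^{-1}e^{A\tau R^\kappa}$.

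Let $\dot v=\partial_\alpha v_\alpha|_{\alpha=0}$. The operator on the right of \eqref{model} is symmetric for the bilinear pairing and is invariant under $t\mapsto\tau-t$. Differentiating $\langle\dot v(t),v_0(\tau-t)\rangle$ and integrating over $[0,\tau]$, we find
\begin{equation}\label{born}
F'(0)=\int_0^\tau\vartheta_\tau(t)\,\big\langle e^{-2i\nu x_1}\chi_Rv_0(t),v_0(\tau-t)\big\rangle\,dt.
\end{equation}

We compare $v_0$ with the free solution
\[
v^\circ(t,x)=e^{i\nu x_1-i\nu^2t}G_t(x-2\nu te_1),\qquad G_t=e^{it\Delta}G.
\]
Put $I(t)=\exp(AR^\kappa\int_0^t\vartheta_\tau)$, so that $I(t)I(\tau-t)=e^{A\tau R^\kappa}$. The function $v_0/I$ solves
\[
\partial_tv=i\Delta v+\vartheta_\tau S v,\qquad S=Q-AR^\kappa(1-\chi_R).
\]
Here $\Re S\le\sup|Q|$ and $|S|\le CR^\kappa$. For large $R$, both $S$ and $1-\chi_R$ vanish on the ball $|x-Re_1|\le R/2$. For $t\in[\tau/3,2\tau/3]$ the point $2\nu te_1$ has distance at least $R/6$ from the complement of this ball. Since $G_t$ is bounded in $\mathscr S(\R^n)$, for such $t$ we have
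\[
\|Sv^\circ(t)\|+\|(1-\chi_R)v^\circ(t)\|=O(R^{-2}).
\]
The $L^2$ energy inequality uses only the upper bound on $\Re S$. It gives $\|v_0(t)/I(t)-v^\circ(t)\|=O(R^{-2})$ on $[0,\tau]$.

We insert these estimates in \eqref{born}. The function $G_t$ is even, and $\mathcal H=G_t*G_{\tau-t}=e^{i\tau\Delta}(G*G)$ does not depend on $t$. Therefore
\[
e^{-A\tau R^\kappa}F'(0)=e^{-i\nu^2\tau}\int_0^\tau\vartheta_\tau(t)\,\mathcal H\big(2\nu(2t-\tau)e_1\big)\,dt+O(R^{-2}).
\]
By the substitution $y=2\nu(2t-\tau)$ and dominated convergence, the integral equals
\[
\frac1{4\nu}\Big(\vartheta(1/2)\int_\R\mathcal H(ye_1)\,dy+o(1)\Big).
\]
Since $\int_\R\mathcal H(ye_1)\,dy=(2\pi)^{1-n}J(\tau)\ne0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $A=2T^{-1-1/s_0}$. For $k\ge1$ put $\tau_k=T$ if $s_0=s_*$, and $\tau_k=4^{-k}T$ if $s_0>s_*$. We shall choose inductively large numbers $R_k$ and complex numbers $\alpha_k$ with
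\[
|\alpha_k|=\exp\big(-(R_k^\gamma\nu_k)^{1/s_0}\big),\qquad\nu_k=R_k/\tau_k.
\]
We require that $R_{k+1}>8R_k$ and that $\chi_{R_k}$ vanishes on the support of $G$. Set
\[
\Gamma_k=\sum_{j\le k}AR_j^\kappa\chi_{R_j}(x)\int_0^t\vartheta_{\tau_j},\qquad
Q_k=\sum_{j\le k}\alpha_j\vartheta_{\tau_j}(t)e^{-2i\nu_jx_1}\chi_{R_j}(x),
\]
\[
P_k=e^{-\Gamma_k}\big(\partial_t-i\Delta_x-\partial_t\Gamma_k-Q_k\big)e^{\Gamma_k}.
\]
The supports of the $\chi_{R_j}$ are disjoint and tend to infinity, so these formulas also make sense for $k=\infty$. The required operator is $P=P_\infty$.

\smallskip
\textbf{Step 1.} We check \eqref{bdd}. By \eqref{gaugeid}, the coefficients of $P$ are
\[
a=-2i\nabla_x\Gamma_\infty,\qquad b=-i\big(\Delta_x\Gamma_\infty+|\nabla_x\Gamma_\infty|^2\big)-Q_\infty.
\]
On the support of $\chi_{R_j}$ the quantities $\px$ and $R_j$ are comparable. Hence $|\partial_x^\beta\Gamma_\infty|\le C^{|\beta|+1}\beta!^{s_0}\px^{\kappa-|\beta|}$. The inequality $X^le^{-X^{1/s_0}}\le(s_0^l\,l!)^{s_0}$, with $X=R_j^\gamma\nu_j$, gives
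\[
|\alpha_j|\,\nu_j^l\le(s_0^l\,l!)^{s_0}R_j^{-\gamma l},\qquad l\in\N.
\]
Now \eqref{bdd} follows from Leibniz' formula, whatever the choice of the $R_j$.

\smallskip
\textbf{Step 2.} Let $p_k=k/(k+1)$ and $w_k=\px^{p_k}+\pxi^{\kappa p_k}$. We choose $R_k$, $\alpha_k$ and $u_k\in\G[t]$ such that
\begin{equation}\label{blow}
\|u_k(\tau_k)\|_{-w_k}>k\Big(\|u_k(0)\|_{w_k}+\sup_{0\le t\le T}\|P_ku_k(t)\|_{w_k}\Big).
\end{equation}
Suppose that this has been done for the indices less than $k$. Take $R=R_k$ so large that the support of $\chi_R$ is disjoint from the $x$-supports of $u_1,\dots,u_{k-1}$.

The coefficients of $P_k$ are finite sums of products of smooth functions of $t$ and elements of $\G$. So $P_k$ satisfies \eqref{H1}, \eqref{H2} with a Gevrey index as close to $1$ as we wish, and Lemma \ref{exist} applies to it with some $p>\max\{p_k,\kappa\}$. We obtain a solution
\[
u\in C^1([0,T];\M_{w_k+2\log\pz})
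\]
of $P_ku=0$, $u(0)=g_R$.

On $[0,\tau_k]$ we have $\partial_t\Gamma_{k-1}+Q_{k-1}=\vartheta_{\tau_k}(t)Q(x)$, with $Q\in\G$ independent of $R$. Indeed, if $s_0=s_*$ all the $\tau_j$ coincide. If $s_0>s_*$ we can take $Q=0$, since $\tau_k<\tau_j/3$ for $j<k$. Thus $e^{\Gamma_k}u$ is the solution of \eqref{model} with $\tau=\tau_k$ and $\alpha=\alpha_k$. Recall that $\Gamma_k=0$ on the support of $g_R$. By Lemma \ref{echo} we can choose the argument of $\alpha_k$ so that
\[
|\langle u(\tau_k),g_R\rangle|\ge c_kR^{-1}\exp\big(A\tau_kR^\kappa-\tau_k^{-1/s_0}R^{(1+\gamma)/s_0}\big)\ge c_kR^{-1}e^{A\tau_kR^\kappa/2},
\]
with $c_k>0$ independent of $R$. The last inequality holds by the choice of $A$ if $s_0=s_*$. If $s_0>s_*$ it holds for large $R$, because $(1+\gamma)/s_0<\kappa$.

On the other hand, $\log\|g_R\|_{w_k}=O(R^{\kappa p_k})$ by \eqref{packet}. Hence, for $R$ large enough,
\[
\|u(\tau_k)\|_{-w_k}\ge\frac{|\langle u(\tau_k),g_R\rangle|}{\|g_R\|_{w_k}}>k\|u(0)\|_{w_k}.
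\]
Fix such an $R$. Then $u$ satisfies \eqref{blow}. Both sides of \eqref{blow} are continuous on $C^1([0,T];\M_{w_k+2\log\pz})$, by Proposition \ref{phase} applied to $P_k$. Any $u_k\in\G[t]$ sufficiently close to $u$ has the required property.

\smallskip
\textbf{Step 3.} By the choice of the supports, $Pu_k=P_ku_k$ for every $k$. Let $s>1$, $\theta>s_0$ and $m,\rho,\rho'\in\R^2$. Since $1/\theta<\kappa$ and $w_k$ increases with $k$, there is $C$ such that $|w_{m,\rho}|+|w_{m,\rho'}|\le w_k+C$ for all large $k$. So \eqref{blow} and Proposition \ref{ident} give
\[
\|u_k(\tau_k)\|_{H^m_{\rho',s,\theta}}>c\,k\Big(\|u_k(0)\|_{H^m_{\rho,s,\theta}}+\sup_{0\le t\le T}\|Pu_k(t)\|_{H^m_{\rho,s,\theta}}\Big),
\]
with $c>0$ independent of $k$. If the problem were well posed, $u_k$ would be the unique solution with data $u_k(0)$ and $Pu_k$, and \eqref{E} would be violated. For $s_0>s_*$ we have $\tau_k\to0$, so the same contradiction arises on every interval $[0,T']$.
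\end{proof}

\begin{Rem}
Some questions remain open. The coefficients in Theorem \ref{sharp} depend on time, and we have not proved that $s_*$ is also the threshold for time independent coefficients. We have not determined the best constant $N$ for $s=1/(1-\sigma)$. Finally, the case $\theta=s_0$, which is allowed in \cite{KB,A}, is not covered by our statements.
\end{Rem}

\appendix
\section{Kernel estimates}

\begin{proof}[Proof of Proposition \ref{ident}]
For $y\in\mathbb C^n$ with $|\Im y|\le1/2$ we have $\Re(1+y\cdot y)\ge3/4+|\Re y|^2$. So $v$ extends holomorphically to this strip, with bounded gradient. Let $\widetilde V$ be the transform with window $\pi^{-n/4}e^{-|x|^2/2}$, and put $\bar x=(x+x')/2$, $\eta=\xi-\xi'$. The kernel of $\widetilde Ve^{v(x)}\widetilde V^*$ is a constant multiple of
\[
e^{-|x-x'|^2/4}\int e^{-iy\cdot\eta}e^{v(y)-(y-\bar x)\cdot(y-\bar x)}\,dy.
\]
Moving the contour to $\Im y=-\eta/(2|\eta|)$, we bound its modulus by $Ce^{v(x')-|z-z'|/2}$. By \eqref{weight} and Young's inequality, $e^{v(x)}$ is bounded from $\M_{w+v(x)}$ to $\M_w$. The same argument applies to its inverse $e^{-v(x)}$. The statement on $e^{v(D)}$ follows from the identity $|\widetilde V\mathscr Fu(x,\xi)|=|\widetilde Vu(-\xi,x)|$, where $\mathscr F$ is the unitary Fourier transform.

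The operator defining the norm of $H^m_{\rho,s,\theta}$ is a product of four such maps. It is therefore an isomorphism from $\M_{w_{m,\rho}}$ onto $\M_0=L^2$. Since it is also a bijection of $(\mathcal S^\mu_\mu)'$, the last assertion follows.
\end{proof}

\begin{Lemma}\label{osc}
Let $x,x'\in\R^n$, and let $\chi_1,\chi_2$ be among the functions $\varphi,\partial_j\varphi,\Delta\varphi$. Suppose that $S$ is smooth on $\{|y-x|\le1\}$ and satisfies there, for some $C'\ge1$,
\[
|S|\le C',\qquad|\partial^\beta S|\le C'^{|\beta|}\beta!^{s_0}\px^{-\gamma(|\beta|-1)},\quad\beta\ne0.
\]
Then for $0<\eps\le1$ and $\eta\in\R^n$
\[
\Big|\eps^{-n}\int e^{-iy\cdot\eta}S(y)\,\chi_1\Big(\frac{y-x}\eps\Big)\chi_2\Big(\frac{y-x'}\eps\Big)dy\Big|\le Ce^{-cE(x,\eta)},
\]
where $C,c>0$ depend only on $n,s_0,r_0,C'$.
\end{Lemma}

\begin{proof}
The left-hand side equals $|\widehat F(\eps\eta)|$, where
\[
F(y)=S(x+\eps y)\chi_1(y)\chi_2\big(y+(x-x')/\eps\big)
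\]
is supported in the unit ball. For an integer $k\ge1$ put $X_k=\max\{\eps k^{s_0}\px^{-\gamma},k^{1/r_0}\}\ge1$. For $1\le j\le k$ we have $j!\le k^{j-1}$. Hence, in any coordinate direction $y_l$,
\[
|\partial_{y_l}^j[S(x+\eps y)]|\le C'^j\big(\eps k^{s_0}\px^{-\gamma}\big)^{j-1}\le(C'X_k)^j.
\]
Since $\chi_1,\chi_2$ are Gevrey of index $1/r_0>1$, their derivatives of order $j\le k$ are bounded by $C^{j+1}X_k^j$. Leibniz' formula and $k$ integrations by parts give
\[
|\widehat F(\eps\eta)|\le C_2\Big(\frac{C_2X_k}{|\eps\eta|}\Big)^k,
\]
with $C_2\ge1$ depending only on $n,s_0,r_0,C'$. Take $c=1/(eC_2)$ and $k=\lfloor cE(x,\eta)\rfloor$. If $k\ge1$, the definition of $E$ gives $X_k\le c|\eps\eta|$, and so $|\widehat F(\eps\eta)|\le C_2e^{-k}\le eC_2e^{-cE}$. If $k=0$, the bound $|\widehat F|\le C$ suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{phase}]
We omit the variable $t$. Integration by parts gives $V_\eps(\nabla u)=(i\xi+\nabla_x)U$. Hence
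\[
V_\eps(-i\Delta u)=i|\xi|^2U+2\xi\cdot\nabla_xU-i\Delta_xU.
\]
For fixed $x$ write $a(y)=\Re a(x)+\tilde a(y)$ and $b(y)=i\Im b(x)+\tilde b(y)$. The frozen coefficients produce the terms $\Re a(x)\cdot(i\xi+\nabla_x)U+i\Im b(x)U$. In the remaining terms, and in $-i\Delta_xU$, we substitute $u=V_\eps^*U$. This gives \eqref{transport}, where, with $\eta=\xi-\xi'$,
\begin{align*}
K(z,z')=(2\pi)^{-n}\int e^{-iy\cdot\eta}\Big[&-i(\Delta\varphi_\eps)(y-x)\,\varphi_\eps(y-x')\\
&+\big(i\tilde a(y)\cdot\xi'+\tilde b(y)\big)\varphi_\eps(y-x)\,\varphi_\eps(y-x')\\
&+\varphi_\eps(y-x)\,\tilde a(y)\cdot(\nabla\varphi_\eps)(y-x')\Big]dy.
\end{align*}
This kernel vanishes for $|x-x'|>2\eps$. By \eqref{H1}, \eqref{H2} and the mean value theorem, the functions $1$, $\px^\sigma\tilde a_j$ and $\px^{-\kappa}\tilde b$ satisfy the assumptions of Lemma \ref{osc} with a structural $C'$. Therefore
\begin{equation}\label{kernel0}
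|K(z,z')|\le C\,\omega(x,\xi')\,e^{-cE(x,\eta)},
\end{equation}
with $C$ and $c\le1$ structural. On the support of $K$ we have
\[
\omega(x,\xi')\le3\,\omega(z'),\qquad\omega(x,\xi')\le\omega(z)+|\eta|\le(1+|\eps\eta|)\,\omega(z).
\]
Moreover $1+|\eps\eta|\le Ce^{cE/2}$ by \eqref{Elow}. This proves \eqref{kernel} with $c_*=c/8$.

Let now $w$ be admissible. For $|x-x'|\le2$ we have $|w(z)-w(z')|\le C(1+|\eta|^p)$ with $p<1/s_0$. So \eqref{kernel0}, \eqref{Elow} and Young's inequality give $\|\omega^{-1}e^w\K U\|\le C_{\eps,w}\|e^wU\|$. Likewise, by Lemma \ref{osc} with $S=1$, the kernel of $\nabla_xV_\eps V_\eps^*$ is bounded by $C\eps^{-1}1_{\{|x-x'|\le2\eps\}}e^{-cE}$. Hence $\|e^w\nabla_xU\|\le C_{\eps,w}\|e^wU\|$.

The function $\omega$ and the multipliers in \eqref{transport} are $O(\pz^2)$. Thus $L(t)$ is bounded from $\M_w$ to $\M_{w-2\log\pz}$, uniformly in $t$, and \eqref{transport} extends by density. Finally, for $u\in\G$ the function $VL(t)u(z)$ is continuous in $t$, has $x$-support in a fixed compact set, and is bounded by $C\exp(-c|\xi|^{1/s_0})$. Strong continuity follows by dominated convergence and density.
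\end{proof}

\end{document}
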